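# The Skin Effect on Smooth Planar Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider translation invariant operators of finite range on $\mathbb Z^2$, truncated to a domain that is dilated by a large factor $L$. For scalar operators and every bounded domain with $C^2$ boundary, we show that normalized eigenvectors are $O(L^{-\infty})$ in the interior, provided that the eigenvalue avoids an explicit compact set of zero area. When the range of the symbol has positive area, this is the universal non-Hermitian skin effect asserted by Zhang, Yang and Fang. No drift, randomness or convexity is assumed. We also treat almost every matrix symbol, and almost every reciprocal one. As an application, we show that rounding the corners of a square can drive a positive proportion of the eigenvectors to the boundary.

## 1. Introduction

An operator that is normal on the whole space can become far from normal once a boundary is imposed. Following work on semiclassical pseudospectra by Davies [4] and by Dencker, Sjöstrand and Zworski [5], Galkowski [8] studied this for $-h^2\Delta+hX\cdot\nabla$ with $X$ constant. He proved that every quasimode of the Dirichlet problem concentrates at the boundary, and that in the plane it avoids the *shadow* side, where $X$ points inward. One would like to know how general this is, and whether it depends on the drift.

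For lattice operators, concentration of eigenvectors at the boundary is called the *non-Hermitian skin effect*. In one dimension it is governed by a winding number and belongs to the theory of Toeplitz matrices [10], [9]; see [1], [2] for recent results. In higher dimensions, Zhang, Yang and Fang [14] asserted that it occurs in generic shapes whenever the range of the symbol has positive area. Their argument uses winding numbers along lines in the torus of frequencies. The physical theory has been developed further in [12], [13], [15], and Toeplitz methods have been applied to half-planes and quadrants [11]. We know of no earlier proof for a curved domain, even for the disc.

In this paper we consider
$$(Pu)(x)=\sum_{k\in\mathcal S}A_ku(x+k),\qquad p(\xi)=\sum_{k\in\mathcal S}A_ke^{ik\cdot\xi},\qquad x\in\mathbb Z^2,$$
where $\mathcal S\subset\mathbb Z^2$ is finite and the $A_k$ are complex $r\times r$ matrices. We call $p$ *reciprocal* if $p(-\xi)=p(\xi)^t$. Reciprocal operators have no drift. Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with $C^2$ boundary, and put
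$$\Omega_L=L\Omega\cap\mathbb Z^2,\qquad P_L=1_{\Omega_L}P1_{\Omega_L}\quad\text{on }\ell^2(\Omega_L;\mathbb C^r).$$
With $h=1/L$, this is the Dirichlet realization of $p(hD)$ on $\Omega\cap h\mathbb Z^2$. We study solutions of
$$\|(P_L-z)u\|\le e^{-L^\delta},\qquad\|u\|=1.\tag{1.1}$$
These include all normalized eigenvectors.

**Definition 1.1.** The *skin effect holds at* $z_0\in\mathbb C$ if, for every $\Omega$ as above, every compact $K\subset\Omega$ and all $\delta,M>0$, there are a neighborhood $Z$ of $z_0$ and a number $L_0$ such that (1.1) implies
$$\|u\|_{\ell^2(LK\cap\mathbb Z^2)}\le L^{-M}\qquad(z\in Z,\ L\ge L_0).\tag{1.2}$$

The points of $F_z=\{\xi\in\mathbb T^2:\det(p(\xi)-z)=0\}$ are called *Fermi points*. An integer vector is *primitive* if its coordinates are coprime.

**Definition 1.2.** We call $z$ *regular* if $0$ is a regular value of $\det(p-z):\mathbb T^2\to\mathbb R^2$. We call $z$ *nonresonant* if for each $\xi_0\in F_z$ there is a primitive $\tau$ such that $\tau\cdot(\xi-\xi_0)\notin2\pi\mathbb Z$ for all $\xi\in F_z\setminus\{\xi_0\}$.

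Our main result is the following.

**Theorem 1.** *Let $r=1$.*

1. *The skin effect holds at every regular nonresonant $z_0$.*
2. *If the vectors $k$ with $A_k\ne0$ generate $\mathbb Z^2$, the remaining points form a compact subset of $p(\mathbb T^2)$ of zero area.*

**Remark:** By compactness, (1.2) is uniform on compact sets of regular nonresonant points. The exceptional set does not depend on $\Omega$. If $p(\mathbb T^2)$ has positive area, then almost every point of it carries plane waves, and the theorem says that these waves are absent from the eigenvectors.

**Theorem 2.** *Let $r\ge2$, and suppose that $\mathcal S=-\mathcal S$ contains $0$ and generates $\mathbb Z^2$. For almost every symbol $p$, and also for almost every reciprocal symbol $p$, the skin effect holds at almost every $z_0\in\mathbb C$.*

As an application we take the reciprocal model
$$p(\xi)=\cos\xi_1+t\cos\xi_2,\qquad t\in\mathbb C\setminus\mathbb R.\tag{1.3}$$
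The case $t=i$ is the example of geometry-dependent skin effect in [14]. On a square with sides along the axes, $P_L$ is normal and has an eigenbasis of products of sines. Given $\Omega,K,M$, let $\nu_L(t)$ be the proportion of eigenvalues, counted with algebraic multiplicity, that have a normalized eigenvector violating (1.2).

**Theorem 3.** *For (1.3), the skin effect holds at every point other than $0$ and the boundary points of the parallelogram $p(\mathbb T^2)$. Moreover:*

1. *For each $t$ there is $c(t)>0$, independent of $\Omega,K,M$, such that $\limsup_{L\to\infty}\nu_L(t)\le1-c(t)$.*
2. *$\nu_L\to0$ in $L^1_{\rm loc}(\mathbb C)$ as $L\to\infty$.*

This applies to a square with arbitrarily small rounded corners. In particular, Theorem 1 is false for Lipschitz domains.

**Remark:** We do not treat higher dimensions, or the converse assertion of [14] about ranges of zero area. For a general symbol we do not bound the number of eigenvalues near the exceptional set.

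## 2. Outline of the Proof

In the interior, $u$ is a sum of plane waves, one for each Fermi point. Their amplitudes are almost holomorphic in suitable complex coordinates. We show that each amplitude is so small on certain boundary arcs that it must be $O(L^{-\infty})$ inside.

A straight boundary with integer normal $n$ leads to a Toeplitz problem on a half-line. We call $n$ a *shadow direction* if the adjoint problem is solvable at the frequency of the wave. In Section 4 we find a set of shadow directions with $\sum|n|^{-2}=\infty$.

On a curved boundary these directions are attained only at isolated points. At distance $sL$ from such a point, the lattice boundary is a staircase whose terraces are about $(|n|^2s)^{-1}$ periods long. The adjoint problem can be solved on each terrace, but the steps create errors of order one. The main new ingredient, in Section 5, is a finite difference in frequency of order $N\asymp(|n|^2s)^{-1}$. It reduces these errors to $e^{-N}$ and leaves the wave unchanged. By duality, the amplitude of $u$ is at most $e^{-c/(|n|^2s)}$ there (Section 6).

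In Section 7 we propagate this bound with a holomorphic weight, in the manner of Carleman's quenching functions. This takes the place of the superharmonicity argument of Duistermaat and Hörmander [6] used in [8]. Each direction lowers the logarithm of the interior amplitude by
$$c\int_{L^{-2\epsilon}}^{L^{-\epsilon}}\frac{ds}{|n|^2s}=\frac{c\,\epsilon\log L}{|n|^2}.$$
Summing over $n$ proves Theorem 1 in Section 8. Theorems 2 and 3 are proved in Sections 9 and 10.

## 3. Preliminaries and Notation

Until the end of Section 8, $z_0$ is regular and nonresonant, $z$ is close to $z_0$, and $u$ satisfies (1.1). We extend $u$ by zero and set
$$\epsilon=\min(\delta/4,1/200),\qquad W=L^{1/10},\qquad V=L^{3/4}.$$
A quantity is *negligible* if it is $O(\exp(-L^{3\epsilon}))$.

We write $\Gamma_W(x)=(2\pi W^2)^{-1}e^{-|x|^2/2W^2}$. For a lattice function, $\Gamma_W*u(x)=\sum_{x'}\Gamma_W(x-x')u(x')$ is defined on all of $\mathbb R^2$. A trigonometric polynomial $b$ acts by translations, as $b(D)$, on functions on $\mathbb Z^2$ or $\mathbb R^2$.

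There are finitely many Fermi points, they depend smoothly on $z$, and we treat them one at a time. Given $\xi_0\in F_z$, replace $u$ by $e^{-i\xi_0\cdot x}u$ and put
$$a(\xi)=p(\xi+\xi_0)-z,\quad d=\det a,\quad q(\xi)=a(\bar\xi)^*,\quad Q=q(D),\quad F=F_z-\xi_0.$$
Then $Q$ is the adjoint of $a(D)$, the set $F$ is the real zero set of $\det q$, and $0\in F$. Multiplying (1.1) by the adjugate of $a(D)$ shows that
$$d(D)u\ \text{ is bounded, and is }O(e^{-L^\delta})\text{ except within a bounded distance of }\partial(L\Omega).\tag{3.1}$$

For primitive $\tau$, and $n$ either of the two primitive vectors orthogonal to it, we use the coordinates
$$y=x\cdot\tau/|n|^2,\qquad j=x\cdot n,\qquad q_n(\eta,t)=q(\eta\tau/|n|^2+tn).$$
On the lattice $j$ is an integer, and $Q(e^{i\eta y}\beta_j)=e^{i\eta y}(q_n(\eta,D)\beta)_j$.

**Numbered constants $c_i,C_i$, and $\eta_0,\sigma_0$, do not depend on $n$.** Other constants may. Only finitely many directions are used at once, and every construction is continuous in $z$. Hence all estimates are uniform for $z$ near $z_0$ and $L$ large.

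## 4. Shadow Directions

At $z=z_0$, choose a primitive $\tau_0$ and $0<\rho\le1$ such that $\operatorname{dist}(\tau_0\cdot\xi,2\pi\mathbb Z)\ge2\rho$ for all $\xi\in F\setminus\{0\}$. We call a primitive $\tau$, and the two associated vectors $n$, *separated* if these distances for $\tau$ are at least $\rho$. For $z$ near $z_0$ they remain at least $\rho/2$.

**Lemma 4.1.** *In every open cone, $\sum|\tau|^{-2}=\infty$, where the sum is over the separated $\tau$.*

*Proof.* Fix a closed disc $B$ in the cone with $0\notin B$, and an integer $k$. Consider $\tau=\tau_0+k!\,\nu$ with $\nu\in RB\cap\mathbb Z^2$, where $R\to\infty$.

Let $\phi$ be the $2\pi$-periodic extension of $\max(0,1-|s|/\rho)$. Its Fourier coefficients are nonnegative and summable. Hence the average of $\prod_{\xi\in F\setminus\{0\}}\phi(k!\,\nu\cdot\xi)$ over these $\nu$ has a limit, which is at least $(\rho/2\pi)^{|F|-1}$. Wherever this product is nonzero, $\tau$ satisfies the distance condition. So that condition holds for at least $cR^2$ values of $\nu$, with $c$ independent of $k$.

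If $\tau$ is not primitive, it is divisible by a prime $l$ with $k<l\le Ck!R$. This determines $\nu$ modulo $l$, so it happens for at most
$$C\sum_{k<l\le Ck!R}(R^2/l^2+1)\le CR^2/k+O(k!R)$$
values of $\nu$. Fix $k$ large. For all large $R$ the cone then contains at least $cR^2/2$ separated vectors of length comparable to $R$. ∎

**Lemma 4.2.** *There are $\eta_0,\sigma_0,C_0>0$ with the following property. Let $n$ be separated and put $\sigma=\sigma_0/|n|^2$. For complex $|\eta|\le\eta_0$, the function $\det q_n(\eta,\cdot)$ has exactly one zero $\lambda(\eta)$ modulo $2\pi$ in the strip $|\operatorname{Im}t|\le\sigma$. This zero is simple and holomorphic in $\eta$, and*
$$\lambda(\eta)=\frac{\eta\,\gamma(\eta)}{|n|^2},\qquad|\gamma|\le C_0,\qquad|\operatorname{Im}\gamma|\ge C_0^{-1},\qquad|\lambda|\le\sigma/2.\tag{4.1}$$
*The kernel of $q_n(\eta,\lambda(\eta))$ is spanned by a nonvanishing holomorphic vector $w(\eta)$.*

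*Proof.* Regard $F$ as a periodic subset of $\mathbb R^2$. By regularity, $|\det q(\xi)|\ge c\operatorname{dist}(\xi,F)$ for real $\xi$. Therefore a zero $\xi=\eta\tau/|n|^2+tn$ in the stated region lies within $C(\eta_0+\sigma_0)/|n|$ of some $\xi'\in F$, with $C$ independent of $n$.

Taking the scalar product with $\tau$ gives $|\tau\cdot\xi'|\le(C+1)(\eta_0+\sigma_0)$. If $\eta_0+\sigma_0$ is small, separation forces $\xi'\in2\pi\mathbb Z^2$ and $\tau\cdot\xi'=0$. Thus $\xi'\in2\pi\mathbb Zn$, and after a shift of $t$ we may assume that $\xi$ is close to $0$.

The real and imaginary parts of $v=\nabla\det q(0)$ are independent. So, uniformly over orthonormal frames $(e,e')$, the ratio $(v\cdot e)/(v\cdot e')$ is bounded and its imaginary part is bounded away from zero. The implicit function theorem gives (4.1) if we choose first $\sigma_0$ and then $\eta_0$ small. For $w$, take a column of the adjugate of $q$ that is nonzero at $0$. ∎

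Let $\mathcal T_n(\eta)$ be the truncation of $q_n(\eta,D)$ to $j\ge0$, acting on sequences with $\sum e^{2\sigma j}|\beta_j|^2<\infty$. We use two classical facts [3]. This operator is Fredholm, and its index is the winding number of $\det q_n(\eta,\cdot)$ along $\operatorname{Im}t=\sigma$. If $r=1$, it is onto whenever the index is nonnegative.

The winding numbers along $\operatorname{Im}t=\sigma$ and $\operatorname{Im}t=-\sigma$ differ by one, and replacing $n$ by $-n$ reverses $t$. Hence
$$\operatorname{ind}\mathcal T_n(0)+\operatorname{ind}\mathcal T_{-n}(0)=-1.\tag{4.2}$$

**Definition 4.3.** A separated $n$ is a *shadow direction* if $\mathcal T_n(0)$ is onto at $z=z_0$.

We assume the following, which is automatic when $r=1$.

**(H)** For each Fermi point of $z_0$, all but finitely many separated $n$ with $\operatorname{ind}\mathcal T_n(0)\ge0$ are shadow directions.

**Corollary 4.4.** *Under (H) there is a set $\mathcal N$ of shadow directions with $\sum_{n\in\mathcal N}|n|^{-2}=\infty$ such that each $n\in\mathcal N$ is an inward normal at a point $x_n\in\partial\Omega$. The absolute curvature at $x_n$ is bounded below independently of $n$.*

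*Proof.* The inward normal map $\partial\Omega\to S^1$ is $C^1$ and onto. By Sard's theorem it has two opposite regular values $\pm e$. So all directions near $e$ or $-e$ are attained on two compact arcs with nonvanishing curvature. By (4.2), one vector in each separated pair $\pm n$ has nonnegative index. Now apply (H) and Lemma 4.1. ∎

## 5. Construction of Adjoint Waves on a Staircase

Fix a shadow direction $n$. We first solve the problem on one terrace.

**Lemma 5.1.** *For $|\eta|\le\eta_0$ there are holomorphic functions $\Delta(\eta)\in\mathbb C$ and $\beta_j(\eta)\in\mathbb C^r$, $j\ge0$, such that $\Delta(0)\ne0$, $|\beta_j|\le Ce^{-\sigma j}$, and*
$$q_n(\eta,D)\big[1_{j\ge0}(\Delta e^{i\lambda j}w-\beta_j)\big]=0\qquad\text{for }j\ge0.$$

*Proof.* Let $\mathcal T'(\eta)$ be the truncation of the operator whose symbol is $q_n^{-1}$ on $\operatorname{Im}t=\sigma$. Since $q_n$ is a Laurent polynomial in $e^{it}$, the operator $\mathcal T_n\mathcal T'-I$ has bounded finite rank. Since $\mathcal T_n(0)$ is onto, we can add a fixed finite rank operator to $\mathcal T'$ so that $\mathcal T_n(0)\mathcal T'(0)=I$ at $z=z_0$.

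Put $\Delta=\det(\mathcal T_n\mathcal T')$. By Cramer's rule, $\mathcal R=\Delta\mathcal T'(\mathcal T_n\mathcal T')^{-1}$ is holomorphic, and $\mathcal T_n\mathcal R=\Delta I$. The restriction of $q_n(\eta,D)[1_{j\ge0}e^{i\lambda j}w]$ to $j\ge0$ is finitely supported. Let $\beta$ be its image under $\mathcal R$. ∎

Now let $b\in\mathbb R$, and let $\theta\ne0$ be real and small. Put $T=j-b-\theta y$, and let $\Lambda\subset\mathbb Z^2$ be any set with
$$\{T>10^{-3}\}\subset\Lambda\subset\{T>-10^{-3}\}.\tag{5.1}$$
Define
$$\kappa=\eta+\theta\lambda(\eta),\qquad E_\eta=e^{i\eta y+i\lambda(\eta)(j-b)}w(\eta)=e^{i\kappa y+i\lambda(\eta)T}w(\eta).$$
Then $QE_\eta=0$.

**Proposition 5.2.** *There is $0<c_1\le1$ such that, for integers $1\le N\le c_1/|\theta|$ and complex $|\eta|\le c|\theta|$, there are functions $S_\eta$, holomorphic in $\eta$, which satisfy on $\Lambda$*
$$|Q1_\Lambda(E_\eta+S_\eta)|\le Ce^{-N}|e^{i\kappa y}|,\tag{5.2}$$
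$$|S_\eta|\le C2^Ne^{-c|\theta|T}|e^{i\kappa y}|.\tag{5.3}$$

*Proof.* Let $J=J(y)$ be the least integer greater than $b+\theta y$. Let $\alpha(y)$ be the difference between $b+\theta y$ and a nearest integer. The steps are located where $\alpha=0$, and $|T|\ge|\alpha|$ on the lattice. Set
$$B_\eta=1_{j\ge J}\,e^{i\kappa y}e^{i\lambda(\eta)(J-b-\theta y)}\beta_{j-J}(\eta).$$
Where $J$ is constant, $1_{j\ge J}(\Delta E_\eta-B_\eta)$ is a translate of the solution in Lemma 5.1, multiplied by a constant and by $e^{i\eta y}$. It therefore solves the adjoint equation there.

Choose the sign in $\omega=\pm2\pi\theta$ so that $\omega\operatorname{Im}\gamma>0$, and take $c_1=\min(1,\eta_0/80\pi)$. For complex $|s|\le10N$ we have $|\kappa+s\omega|\le\eta_0/2$. As $\theta$ is small, the equation
$$\eta_s+\theta\lambda(\eta_s)=\kappa+s\omega$$
defines $\eta_s$ holomorphically, with $|\eta_s|\le\eta_0$ and $\eta_s=\eta$ at $s=0$. For a family of functions $f_\eta$, put
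$$\mathcal Df=\sum_{s=0}^N(-1)^s\binom Ns e^{\pm2\pi isb}f_{\eta_s},$$
with the same sign as in $\omega$. We define $S_\eta$ by
$$E_\eta+S_\eta=\Delta(\eta)^{-1}\mathcal D(\Delta E-B).$$

For $1\le s\le N$, the ratio $\eta_s/(s\omega)$ is close to $1$, so (4.1) gives $\operatorname{Im}\lambda(\eta_s)\ge c|\theta|$. Thus each wave $E_{\eta_s}$ with $s\ge1$ decays in $T$. Since also $|B_\eta|\le Ce^{-\sigma T}|e^{i\kappa y}|$, this proves (5.3).

Next we estimate $\mathcal D$ near the steps. Suppose that, at a given lattice point, $f_\eta=e^{i\kappa y}g(\kappa)$ with $g$ holomorphic and bounded by $C$ for $|\kappa|\le\eta_0/2$. For integer $s$ we may replace $b+\theta y$ by $\alpha$ in $e^{\pm2\pi is(b+\theta y)}$. The residue theorem, in the form of the Nørlund–Rice formula [7], then gives
$$\mathcal Df=e^{i\kappa y}\frac{(-1)^NN!}{2\pi i}\oint_{|s|=10N}\frac{e^{\pm2\pi i\alpha s}g(\kappa+s\omega)}{s(s-1)\cdots(s-N)}\,ds.$$
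Consequently, if $|\alpha|\le1/100$,
$$|\mathcal Df|\le C\,9^{-N}e^{\pi N/5}|e^{i\kappa y}|\le Ce^{-N}|e^{i\kappa y}|.\tag{5.4}$$
This applies to $B$ at any height, and to $\Delta E$ where $T$ is bounded.

To prove (5.2), let $x\in\Lambda$. If $|\alpha|\ge1/200$ at $x$, then $J$ is constant and $\Lambda=\{j\ge J\}$ on the stencil of $Q$ at $x$. The left side of (5.2) then vanishes.

Otherwise $|\alpha|\le1/100$ on that stencil, and (5.4) bounds $Q1_\Lambda\mathcal DB$. Moreover,
$$Q1_\Lambda\mathcal D(\Delta E)=-Q1_{\Lambda^c}\mathcal D(\Delta E).$$
The right side involves only points of $\Lambda^c$ within bounded distance of $\Lambda$. There $T$ is bounded, so (5.4) applies again. ∎

## 6. Smallness near the Boundary

Let $x_*\in\partial(L\Omega)$, and measure $y$ from $x_*$. Suppose that near $x_*$ the domain $L\Omega$ is given by
$$j>b+\theta y+O(y^2/L),$$
and that $N$ is an integer with
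$$L^{\epsilon/2}\le N\le L^{2\epsilon},\qquad c\le N|\theta|\le c_1.\tag{6.1}$$

**Proposition 6.1.** *Let $j_0=b+|n|H$ be an integer, with $W\le H\le W\sqrt N$. Then*
$$\Big|\sum_{x:\ j=j_0}u(x)e^{-|n|^2y^2/2W^2}\Big|\le\exp\big(-N/2+C_1H^2/W^2\big).$$

*Proof.* Put $W_n=W/|n|$, $Y=N^{3/4}W_n$ and $\mu=N^{3/4}/W_n$. By (6.1),
$$\mu=o(|\theta|),\quad N^2\le|\theta|Y=o(W),\quad j_0-b=o(Y),\quad Y^2=o(L).$$
Let $\mathcal B=\{|y|\le Y,\ |j-b|\le Y\}$. There is a set $\Lambda$ satisfying (5.1) which agrees with $\Omega_L$ in the box of twice this size.

Fix a unit vector $e\in\mathbb C^r$, and define
$$G_\eta(l)=\frac1{2\pi}\int_{i\sigma}^{2\pi+i\sigma}e^{itl}q_n(\eta,t)^{-1}e\,dt.$$
Then $q_n(\eta,D)G_\eta=\delta_0e$ and $|G_\eta(l)|\le Ce^{-\sigma l}$. Moving the contour to $\operatorname{Im}t=-\sigma$ gives
$$G_\eta(l)=k(\eta)e^{i\lambda l}w(\eta)+O(e^{\sigma l}),\tag{6.2}$$
where $k$ is a bounded holomorphic scalar. Set
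$$\Phi_\eta=e^{i\eta y}G_\eta(j-j_0)+k(\eta)e^{i\lambda(b-j_0)}S_\eta,\qquad\Phi=\frac{W_n}{\sqrt{2\pi}}\int_{-\mu}^{\mu}e^{-W_n^2\eta^2/2}\Phi_\eta\,d\eta.$$

*The equation in $\mathcal B$.* Points of $\Lambda^c$ within bounded distance of $\Lambda\cap\mathcal B$ satisfy $j_0-j\ge W/2$. At such points, for real $\eta$, (6.2) says that
$$e^{i\eta y}G_\eta(j-j_0)=k\,e^{i\lambda(b-j_0)}E_\eta+O(e^{-cW}).$$
Since $-Q1_{\Lambda^c}E_\eta=Q1_\Lambda E_\eta$, we obtain on $\Lambda\cap\mathcal B$
$$Q1_\Lambda\Phi_\eta=e^{i\eta y}1_{j=j_0}e+k\,e^{i\lambda(b-j_0)}Q1_\Lambda(E_\eta+S_\eta)+O(e^{-cW}).$$
By (4.1) and (5.2), the middle term is at most $C\exp(-N+2C_0|\eta|H/|n|)$. Integrating in $\eta$ gives
$$Q1_\Lambda\Phi=e^{-y^2/2W_n^2}1_{j=j_0}e+O\big(e^{-N+2C_0^2H^2/W^2}\big)\qquad\text{on }\Lambda\cap\mathcal B.\tag{6.3}$$

*The edge of $\mathcal B$.* For complex $|\eta|\le2\mu$, the estimates (5.3) and (6.2) give
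$$|\Phi_\eta|\le e^{CN^{5/4}}|e^{i\eta y}|$$
on the part of $\Lambda$ in the doubled box. Where $j-b\ge Y/2$, there is an additional factor $e^{-cN^2}$.

Where $|y|\ge Y-C$, move the integral defining $\Phi$ to the segment $\operatorname{Im}\eta=\frac\mu2\operatorname{sgn}y$. On this segment, and on the two vertical segments joining it to $\pm\mu$,
$$|e^{-W_n^2\eta^2/2+i\eta y}|\le Ce^{-3N^{3/2}/8}.$$
Thus $\Phi=O(e^{-cN^{3/2}})$ at all points of $\Lambda$ within bounded distance of $\partial\mathcal B$.

*Duality.* Let $\Psi=1_{\Lambda\cap\mathcal B}\Phi$, which is supported in $\Omega_L$. Then (6.3) holds for $Q\Psi$ on all of $\Omega_L$, because the Gaussian is at most $e^{-N^{3/2}/2}$ for $|y|\ge Y$. By (1.1),
$$|\langle u,Q\Psi\rangle|=|\langle a(D)u,\Psi\rangle|\le e^{-L^\delta+CN^{5/4}}\le e^{-N}.$$
Powers of $L$ are $e^{o(N)}$, so the proposition follows with $C_1=2C_0^2$. ∎

**Corollary 6.2.** *There are $c_2,c_3>0$ such that*
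$$|(\Gamma_W*u)(x_*+H_0n/|n|)|\le e^{-c_3N}\qquad\text{for }\tfrac12c_2W\sqrt N\le H_0\le2c_2W\sqrt N.$$

*Proof.* Choose $c_2\le1/4$ with $16C_1c_2^2\le1/4$, and perform the convolution row by row. Rows with $W\le H\le4c_2W\sqrt N$ contribute $e^{-N/4+o(N)}$ by Proposition 6.1. On all other rows $|H-H_0|\ge c_2W\sqrt N/4$, so they contribute at most $e^{-c_2^2N/32+o(N)}$. ∎

## 7. A Carleman Type Estimate

We now turn bounds on short arcs into a bound in the interior.

**Proposition 7.1.** *Let $f$ be a measurable function on $\mathbb R^2$ with $|f|\le C$. Suppose that $f$ is negligible at distance at least $L^{1/5}$ from $L\Omega$, and that $d(D)f$ is negligible at distance at least $L^{1/5}$ from $\partial(L\Omega)$.*

*Let $I_\nu\subset\partial\Omega$ be $O(\log L)$ arcs of lengths $s_\nu\ge L^{-3\epsilon}$, whose $s_\nu/10$-neighborhoods $U_\nu$ are disjoint. Suppose that*
$$|d(D)f|\le Ce^{-m_\nu}\ \text{ on }LU_\nu,\qquad0\le m_\nu\le L^{2\epsilon}.$$
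*Then, for each compact $K\subset\Omega$,*
$$|\Gamma_V*f|\le CL\exp\Big(-c_K\sum_\nu m_\nu s_\nu\Big)\qquad\text{on }LK,$$
*where $c_K>0$ depends only on $K$, $\Omega$ and $\nabla d(0)$.*

*Proof.* Put $f_2=\Gamma_V*f$, and let $U_\nu'$ be the $s_\nu/20$-neighborhood of $I_\nu$. The hypotheses pass to $f_2$, with $L^{4/5}$ in place of $L^{1/5}$ and $U_\nu'$ in place of $U_\nu$.

*Approximate holomorphy.* The function $f_2$ is entire, and bounded by a constant on each complex ball of radius $4V$ with real center $x$. Its Taylor polynomial of degree $k=\lceil L^{4\epsilon}\rceil$ therefore approximates it in $C^2(B(x,V))$ with negligible error. Apply Markov's inequality to this polynomial along chords of the ball. Since $k^4V^{-2}\le L^{-7/5}$, we find that within bounded distance of $x$
$$|\nabla^2f_2|\le CL^{-7/5}\sup_{B(x,V)}|f_2|+\text{negligible}.$$

As $d(0)=0$, the difference $d(D)f_2-\nabla d(0)\cdot Df_2$ at $x$ is bounded by these second derivatives. By regularity, there is a real-linear complex coordinate $\zeta$ in which $\nabla d(0)\cdot D$ is a nonzero multiple of $\bar\partial$. Hence $\mathcal F(x)=f_2(Lx)$ satisfies
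$$|\bar\partial\mathcal F(x)|\le CL|(d(D)f_2)(Lx)|+CL^{-2/5}\sup_{B(x,L^{-1/4})}|\mathcal F|+O(Le^{-L^{3\epsilon}}).\tag{7.1}$$

*The weight.* Let $l=L^{-1/10}$, and let $\Omega^t$ denote the $t$-neighborhood of $\Omega$. Let $\omega_\nu$ be the harmonic measure in $\Omega^l$, with respect to $\zeta$, of the arc of $\partial\Omega^l$ parallel to $I_\nu$. These domains satisfy uniform interior and exterior ball conditions. Their Poisson kernels are therefore bounded below for $x\in K$, and bounded above by $C\operatorname{dist}(x,\partial\Omega^l)/|x-x'|^2$. It follows that $\omega_\nu\ge c_Ks_\nu$ on $K$, and that $\omega_\nu\le Cl/s_\nu$ outside $U_\nu'$ in the collar
$$\mathcal C=\{\operatorname{dist}(\cdot,\partial\Omega)<l/2\}.$$

Put $\varphi=\sum m_\nu\omega_\nu$, so that $0\le\varphi\le L^{2\epsilon}$. Since $\sum m_\nu l/s_\nu\to0$, we have $\varphi\le m_\nu+1$ on $\mathcal C\cap U_\nu'$, and $\varphi\le1$ on the rest of $\mathcal C$. Off the collar, $d(D)f_2$ is negligible. Thus
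$$e^{\varphi(x)}|(d(D)f_2)(Lx)|\le C\qquad\text{on }\Omega^{l/2}.\tag{7.2}$$
Also $|\nabla\varphi|\le CL^{2\epsilon}/l$ there, so $\varphi$ varies by $o(1)$ on balls of radius $L^{-1/4}$.

There is a holomorphic function $\mathcal G$ on $\Omega^l$ with $\log|\mathcal G|=\varphi+O(1)$. Indeed, fix a point $\zeta_i$ in each hole of $\Omega$. Adding terms $\alpha_i\log|\zeta-\zeta_i|$ to $\varphi$, with $0\le\alpha_i<1$, makes all conjugate periods multiples of $2\pi$.

*Conclusion.* Let $\mathcal M=\sup_{\Omega^{l/2}}|\mathcal G\mathcal F|$. Choose $\chi\in C_c^\infty(\Omega^{l/3})$ equal to $1$ on $\Omega^{l/4}$, with $|\nabla\chi|\le C/l$. Outside $\Omega^{l/4}$, the function $\mathcal F$ is negligible. The Cauchy transform is bounded on bounded functions with support in a fixed compact set, so (7.1) and (7.2) give
$$\mathcal M\le1+C\|\bar\partial(\chi\mathcal G\mathcal F)\|_\infty\le CL+CL^{-2/5}\mathcal M.$$
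Hence $\mathcal M\le CL$, and $|\mathcal F|\le CLe^{-\varphi}$ on $K$. ∎

## 8. Essential Support of Eigenvectors

**Proposition 8.1.** *If $z_0$ is regular and nonresonant and (H) holds, then the skin effect holds at $z_0$.*

*Proof.* Fix a Fermi point, and a finite subset $\mathcal N_0$ of the set $\mathcal N$ from Corollary 4.4. For $n\in\mathcal N_0$ and $s=4^{-i}\in[L^{-2\epsilon},L^{-\epsilon}]$, let $J_{n,s}\subset\partial\Omega$ be the arc at arclength between $s$ and $2s$ from $x_n$, on one fixed side. Let $I_{n,s}$ be its middle half. For large $L$, the arcs $I_{n,s}$ meet the geometric requirements of Proposition 7.1.

On $J_{n,s}$, the slope $\theta$ of the boundary in the coordinates $(y,j)$ satisfies
$$C_2^{-1}|n|^2s\le|\theta|\le C_2|n|^2s.$$
So (6.1) holds along the whole arc with $N=N_{n,s}=\lfloor c_1/(C_2|n|^2s)\rfloor$.

Let $f$ be equal to $\Gamma_W*u$, except that we set it to zero on the sets
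$$\{x_*+Hn/|n|:\ x_*\in LJ_{n,s},\ |H|<c_2W\sqrt{N_{n,s}}\}.$$
By (3.1), $f$ satisfies the first assumptions of Proposition 7.1. We claim that on the dilated neighborhood of $I_{n,s}$,
$$|d(D)f|\le Ce^{-c_4N_{n,s}},\qquad0<c_4\le1.$$
There are three cases.

- If the stencil of $d(D)$ lies in the removed set, the left side vanishes.
- If it lies outside, then $d(D)f=\Gamma_W*d(D)u$ at a point at distance at least $c_2W\sqrt N/2$ from the boundary. The claim follows from (3.1).
- If it meets both, then $|H|=c_2W\sqrt N+O(1)$ on it. We use Corollary 6.2 when $H>0$. When $H<0$, we use the fact that $u$ vanishes outside $L\Omega$.

Each arc contributes at least $c_5|n|^{-2}$ to the sum in Proposition 7.1, and there are at least $\epsilon\log L/3$ values of $s$. On $LK$, the function $\Gamma_V*f$ differs negligibly from $\Gamma_{V'}*u$, where $V'=(V^2+W^2)^{1/2}$. We conclude that
$$|\Gamma_{V'}*u|\le CL^{\,1-c_6\sum_{n\in\mathcal N_0}|n|^{-2}}+\text{negligible}\qquad\text{on }LK.\tag{8.1}$$
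Here $c_6>0$ is independent of $\mathcal N_0$. Since the series over $\mathcal N$ diverges, we can make the right side smaller than any prescribed power of $L$.

Finally we return to the original $u$ and reassemble it. Let $\chi\in C_c^\infty(\mathbb R^2)$ equal $1$ near $0$, and put $d_z=\det(p-z)$. Then
$$u=\sum_{\xi_0\in F_z}\chi(V'(D-\xi_0))u+m(D)d_z(D)u,\qquad m=\frac{1-\sum_{\xi_0}\chi(V'(\xi-\xi_0))}{d_z}.$$
By regularity, $|\partial^\alpha m|\le C_\alpha V'^{\,|\alpha|+1}$. The kernel of $m(D)$ is therefore $O(L^{-\infty})$ at distances at least $cL$. By (3.1), the last term is $O(L^{-\infty})$ on $LK$.

Each of the other terms is, up to a unimodular factor, the convolution of $\Gamma_{V'}*(e^{-i\xi_0\cdot x}u)$ with a fixed Schwartz function rescaled to length $V'$. Applying (8.1) on a slightly larger compact set proves (1.2). ∎

*Proof of Theorem 1.* Part 1 is Proposition 8.1, since (H) holds when $r=1$.

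The regular nonresonant points form an open set containing $\mathbb C\setminus p(\mathbb T^2)$. The nonregular points have zero area by Sard's theorem.

If $\vartheta\in\mathbb T^2$ has infinite order, then $\tau\cdot\vartheta\in2\pi\mathbb Z$ for at most two primitive $\tau$. So a regular resonant $z$ satisfies $z=p(\xi)=p(\xi+\vartheta)$ for some $\xi$ and some $\vartheta\ne0$ of finite order. There are countably many such $\vartheta$. For each of them, $p(\cdot+\vartheta)-p$ is a nonzero trigonometric polynomial, by the assumption on the $A_k$. Its zero set has measure zero, and so does the image of that set under $p$. ∎

## 9. Generic Systems

For matrix symbols, a nonnegative index does not imply surjectivity, so we must verify (H). Let $\mathcal L$ be either of the two linear spaces of symbols in Theorem 2. It is preserved by taking adjoints.

Fix a primitive $\tau$ that is not parallel to any nonzero vector of $\mathcal S$. This excludes only finitely many directions. Put $m=\max_{k\in\mathcal S}k\cdot n\ge1$. For $q\in\mathcal L$ and $\xi\in\mathbb C^2$, write
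$$q(\xi+tn)=\sum_{|l|\le m}B_l\zeta^l,\qquad\zeta=e^{it}.$$
We say that $(q,\xi)$ is in *general position* if the following hold.

- The matrices $B_{\pm m}$ are invertible, and the determinant has $2rm$ distinct roots $\zeta_i$, with null vectors $w_i$.
- Any $rm$ of the vectors $(\zeta_i^{-l}w_i)_{1\le l\le m}\in\mathbb C^{rm}$ are linearly independent.

This property depends only on $q$ and the line $\xi+\mathbb Cn$.

Suppose it holds for the adjoint symbol at a Fermi point, and let $k$ roots lie in $|\zeta|<e^{-\sigma}$. Then $\operatorname{ind}\mathcal T_n(0)=k-rm$. The kernel consists of those combinations of the $k$ decaying solutions $\zeta_i^jw_i$ that vanish for $-m\le j<0$. If $k\ge rm$, it has dimension $k-rm$, and so $\mathcal T_n(0)$ is onto.

**Lemma 9.1.** *Some pair $(q,\xi_*)$ with $q$ reciprocal is in general position.*

*Proof.* Take $\xi_*\in\mathbb R^2$ whose coordinates, together with $2\pi$, are rationally independent. Let $\mathcal V$ be the space of even scalar symbols with stencil $\mathcal S$, restricted to the line $\xi_*+\mathbb Cn$.

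We claim that the elements of $\mathcal V$ vanishing at $\zeta=1$ have no other common zero. A common zero $\xi'$ satisfies $k\cdot\xi'\equiv\pm k\cdot\xi_*$ modulo $2\pi$ for each $k\in\mathcal S$. Write $\tau$ as an integer combination of the $k$, and use $\tau\cdot\xi'=\tau\cdot\xi_*$. By rational independence, $\tau$ lies in the span of those $k$ with a plus sign. By the choice of $\tau$, these vectors span $\mathbb R^2$. Rational independence then rules out a minus sign for any $k\ne0$. Hence $\xi'\equiv\xi_*$, as claimed.

Let $\mathcal L_0$ be the set of reciprocal $q$ satisfying the first condition of general position at $\xi_*$. It is Zariski open and connected, and it contains the generic diagonal symbols $\operatorname{diag}(f_1,\dots,f_r)$ with $f_i\in\mathcal V$. We show that the monodromy group of the roots over $\mathcal L_0$ is the full symmetric group.

Since $1\in\mathcal V$, the set $\{(f,\zeta):f(\zeta)=0\}$ is a vector bundle over $\mathbb C^*$, and hence irreducible. So varying one diagonal entry permutes its roots transitively and fixes the other roots.

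Next, for $i\ne i'$, choose $f_i,f_{i'}$ generic among the elements vanishing at $\zeta=1$, and choose the other entries generic. By the claim and Bertini's theorem, all roots are distinct, except that $f_i$ and $f_{i'}$ share the simple root $1$. Take scalar symbols $\beta_\varepsilon=O(\varepsilon)$, polynomial in $\varepsilon$, with $\beta_\varepsilon(\xi_*)=\varepsilon^2$ and $\beta_\varepsilon(-\xi_*)=\varepsilon$. Insert $\beta_\varepsilon(\xi)$ and $\beta_\varepsilon(-\xi)$ in the positions $(i,i')$ and $(i',i)$. Near $t=0$ the equation for the roots becomes
$$ct^2-\varepsilon^3+O(|t|^3+|\varepsilon|^2|t|)=0,\qquad c\ne0.$$
A small loop of $\varepsilon$ around $0$ transposes two roots. Continued to a nearby diagonal symbol in $\mathcal L_0$, these are a root of $f_i$ and a root of $f_{i'}$. By conjugation we get all transpositions between different blocks, and these generate the symmetric group.

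It follows that the finite cover of $\mathcal L_0$ formed by the choices of $rm$ roots is connected. Linear dependence defines an analytic subset of this cover. That subset is proper: for a diagonal symbol, $m$ roots from each block give independent vectors, by the Vandermonde determinant. Its projection to $\mathcal L_0$ therefore has measure zero. ∎

*Proof of Theorem 2.* The pairs not in general position form a closed constructible set, and hence an algebraic subset of $\mathcal L\times(\mathbb C^*)^2$. By Lemma 9.1 it has codimension at least one. It is invariant under $\xi\mapsto\xi+tn$. So its points at which $t=0$ is an isolated zero of $\det q(\xi+tn)$ have codimension at least two.

Adding arbitrary multiples of the identity to $q$ leaves a set of codimension at least one. This set is contained in the zero set of a nonzero polynomial $\Theta(q,e^{i\xi})$. For almost every $q$, the zeros of $\Theta(q,\cdot)$ on $\mathbb T^2$ form a semialgebraic set of dimension at most one. The eigenvalues of $q(\xi)$ over this set have zero area. Taking the union over $n$, we see that for almost every symbol, (H) fails only for a null set of regular nonresonant $z_0$.

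The same argument applies to the discriminant of the characteristic polynomial of $p(\xi)$. It also applies to the resultant of the characteristic polynomials of $p(\xi)$ and $p(\xi+\vartheta)$, for each $\vartheta\ne0$ of finite order. Diagonal symbols show that none of these polynomials is zero. Simple eigenvalues are smooth in $\xi$, so Sard's theorem applies to them. As in the proof of Theorem 1, almost every $z_0$ is therefore regular and nonresonant. Proposition 8.1 completes the proof. ∎

## 10. Application to a Reciprocal Model

*Proof of Theorem 3.* Write $z=s_1+ts_2$ with $s_1,s_2$ real. If $|s_1|,|s_2|<1$, there are four nondegenerate Fermi points $(\pm\alpha_1,\pm\alpha_2)$, where $\alpha_i=\arccos s_i$. One of the vectors $\tau=(1,\pm1)$ satisfies Definition 1.2 unless $\alpha_1=\alpha_2=\pi/2$, that is, unless $z=0$. The first assertion now follows from Theorem 1.

Write $P_L=X_1+tX_2$, where $X_i$ is the Hermitian truncation of $\cos D_i$. In an orthonormal basis that triangularizes $P_L$, the coordinates $s_i$ of its eigenvalues are the diagonal entries of $X_i$. By Jensen's inequality and a count of closed paths,
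$$\frac1{|\Omega_L|}\sum_{\text{eigenvalues}}s_i^{2k}\le\frac{\operatorname{tr}X_i^{2k}}{|\Omega_L|}\le4^{-k}\binom{2k}k.$$
Take $k=\lfloor1/\varrho\rfloor$ with $\varrho$ small. The proportion of eigenvalues with $\max|s_i|\ge1-\varrho$ is then at most $C\sqrt\varrho$. Let $\nu_L'(t,\varrho)$ be the proportion in $|z|\le\varrho$. By Theorem 1, for each nonreal $t$ and all large $L$,
$$\nu_L(t)\le C\sqrt\varrho+\nu_L'(t,\varrho).\tag{10.1}$$

For fixed $k$, the normalized trace $|\Omega_L|^{-1}\operatorname{tr}P_L^k$ converges to the mean of $p^k$. For $k=2$ this mean is $(1+t^2)/2$. If $t=\pm i$, the mean for $k=4$ is $-3/4$. Since the eigenvalues are bounded, a fixed positive proportion of them stays a fixed distance from $0$. With (10.1), this proves part 1.

For part 2, consider the subharmonic function
$$\psi_L(t)=|\Omega_L|^{-1}\log|\det(X_1+tX_2-i\varrho)|.$$
The eigenvalues of $X_1$ follow the arcsine law, so $\psi_L(0)$ converges to the mean of $\log|\cos\xi_1-i\varrho|$. This mean is at least $-\log2$. For $|t|\le R$ we have
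$$\psi_L(t)\le\log(R+2)+\nu_L'(t,\varrho)\log(2\varrho).$$
The submean inequality gives
$$\limsup_{L\to\infty}\int_{|t|\le R}\nu_L'(t,\varrho)\,dA(t)\le\frac{C_R}{\log(1/2\varrho)}.$$
Combine this with (10.1) and dominated convergence, and let $\varrho\to0$. ∎
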